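\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\pr}{\mathbf{P}}
\newcommand{\ex}{\mathbf{E}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{nntheorem}{Theorem}

\title{The number of gaps in the first order limiting probabilities\\ of sparse random graphs and hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Larrauri, M\"uller and Noy proved that the closure of the set of limiting probabilities of first order sentences in $G(n,c/n)$ consists of a finite number $N(c)$ of intervals, and asked how fast $N(c)$ grows as $c\to0$. We show that $\log N(c)\sim \ell^2/(2\log \ell)$, where $\ell=\log(1/c)$. More precisely, if $\kappa^\kappa=1/c$ then $\log N(c)$ is close to $\kappa\ell/2-\kappa^2/4$. The error is $O(\ell)$ on average, but it is not $O(\ell)$ for all $c$, because extra gaps appear when $\kappa$ is near a cluster of primes. We also estimate the total length of the intervals. For random $d$-uniform hypergraphs we find the first two terms of $\log N(c)$, and the second depends on the parity of $d$.
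\end{abstract}

\section{Introduction}

Let $G(n,c/n)$ be the binomial random graph with $c>0$ fixed. Lynch \cite{lynch} proved that the probability that it satisfies a given first order (FO) sentence converges as $n\to\infty$. Write $L_c$ for the set of all limits obtained in this way, and $\overline{L_c}$ for its closure. Larrauri, M\"uller and Noy \cite{lmn} proved the following.

\begin{nntheorem}
The set $\overline{L_c}$ is a finite union of closed intervals. It equals $[0,1]$ if and only if $c\ge c_0$, where $c_0\approx0.93$ is the positive root of $e^{c/2+c^2/4}\sqrt{1-c}=1/2$.
\end{nntheorem}

Let $N(c)$ be the number of connected components of $\overline{L_c}$, so that there are $N(c)-1$ gaps. The theorem says that $2\le N(c)<\infty$ for $c<c_0$, and its proof yields an upper bound that is doubly exponential in $1/c$. It is stated without proof at the end of \cite{lmn} that $N(c)$ is unbounded as $c\to0$, and the rate of growth is posed there as a problem. Our main result solves it. Logarithms are natural, and for $0<c<1$ we define $\ell$, $\kappa$ and $\Phi$ by
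\[
\ell=\log\frac1c,\qquad \kappa\log\kappa=\ell,\qquad \Phi=\frac{\kappa\ell}{2}-\frac{\kappa^2}{4}.
\]
Note that $\kappa\sim\ell/\log\ell$ as $c\to0$.

\begin{theorem}\label{th:main}
As $c\to0$,
\[
\log N(c)\sim\frac{(\log(1/c))^2}{2\log\log(1/c)}.
\]
More precisely, put $E(c)=\log N(c)-\Phi$. There is an absolute constant $C$ such that:
\begin{enumerate}
\item $-C\ell\le E(c)\le C\ell\,\dfrac{\log\ell}{\log\log\ell}$ for all small enough $c$.
\item $\displaystyle\frac1X\int_X^{2X}|E(e^{-\ell})|\,d\ell\le CX$ for all large enough $X$.
\item $\displaystyle\limsup_{c\to0}\frac{E(c)}{\ell\log\log\ell}>0$.
\item The Lebesgue measure of $\overline{L_c}$ is $\exp\left(-\kappa\ell/2-\kappa^2/4+O(\ell)\right)$ as $c\to 0$.
\end{enumerate}
\end{theorem}

By part 2, the expression $c^{-\kappa/2}e^{-\kappa^2/4}$ gives $N(c)$ up to a bounded power of $c$ for most values of $\ell$. One would like such a formula for every $c$, but parts 2 and 3 rule it out, even with a corrected main term. Indeed, suppose that $\log N(c)=\Psi+O(\ell)$, where $(\Psi-\Phi)/\ell$ is eventually monotone. Then part 2 forces $(\Psi-\Phi)/\ell$ to be bounded, which contradicts part 3.

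\paragraph{Remark.}
Gaps in sets of limiting probabilities were studied earlier by Heinig, M\"uller, Noy and Taraz \cite{hmnt} for minor-closed classes. Larrauri and Perarnau \cite{lp} have extended the theorem of \cite{lmn} to random graphs with a given degree sequence, and limit sets for small permutation classes are described in \cite{fmrs}. To our knowledge, no estimate for the growth of $N(c)$ has appeared before.

\medskip
It is also shown in \cite{lmn} that the corresponding closure for the random $d$-uniform hypergraph $G^d(n,c/n^{d-1})$ is a finite union of intervals. Let $N^{(d)}(c)$ be their number.

\begin{theorem}\label{th:hyper}
Fix $d\ge3$. As $c\to0$,
\[
\log N^{(d)}(c)=\frac{\kappa\ell}{2}-\gamma_d\,\kappa^2+O\left(\frac{\kappa^2}{\log\kappa}\right),
\qquad
\gamma_d=\begin{cases}
\frac14+\frac12\log(d-1)& \text{if $d$ is odd},\\[2pt]
\frac14+\frac12\log(d-1)+\frac18\log2& \text{if $d$ is even}.
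\end{cases}
\]
\end{theorem}

The extra term for even $d$ is caused by cycles of length two, which do not occur in graphs.

Section \ref{sec:prelim} collects the results we quote and some lemmas on subsums. Theorems \ref{th:main} and \ref{th:hyper} are proved in Sections \ref{sec:main} and \ref{sec:hyper}, respectively.

\section{Preliminaries}\label{sec:prelim}

We write $(k)_j=k(k-1)\cdots(k-j+1)$, $\|x\|$ for the distance from $x$ to $\Z$, and $\mu$ for Lebesgue measure. A set $A$ is \emph{$P$-dense} in an interval $I$ if it meets every closed subinterval of $I$ of length $P$.

Let $\Ucal$ be the family of unlabeled graphs in which every component is unicyclic, including the empty graph. Let $\Ucal_k$ consist of those with $k$ edges, or equivalently $k$ vertices. Logic enters the proof of Theorem \ref{th:main} only through the next result.

\begin{lemma}[{\cite[Section 3.3]{lmn}}]\label{lem:lmn}
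Let $0<c<1$, $s=ce^{-c}$ and $f=\sum_{k\ge3}c^k/(2k)$. For $H\in\Ucal_k$ put $p_H=e^{-f}s^k/\aut(H)$. Then $\sum_H p_H=1$ and $\overline{L_c}=\{\sum_{H\in\Tcal}p_H:\Tcal\subseteq\Ucal\}$.
\end{lemma}

We shall group the terms of this series by size, which leads to the following setting. For each $k\ge0$ let $A_k$ be a finite set of integers with minimum $0$ and maximum $u_k$. Let $\eps_0>\eps_1>\cdots$ be positive reals with $\sum\eps_ku_k<\infty$. Define
\[
T_k=\Big\{\sum_{i\ge k}\eps_ia_i: a_i\in A_i\Big\},\qquad R_k=\sum_{i\ge k}\eps_iu_i,\qquad \rho_k=\frac{R_{k+1}}{\eps_k},
\]
and let $N_k$ be the number of components of the compact set $T_k$. Call $T_k$ \emph{thick} if it contains $[R_k/3,2R_k/3]$. For $k\ge1$, let $\nu_k$ be the number of $a\in A_k$ such that $a+1\le\eps_{k-1}/\eps_k$ and $A_k\cap[a-\rho_k,a)=\emptyset$. Since $a=0$ qualifies, $\nu_k\ge1$. Part (b) below is a block version of Kakeya's criterion \cite{kakeya}, the tool used in \cite{hmnt,lmn,lp}.

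\begin{lemma}\label{lem:levels}
\leavevmode
\begin{enumerate}
\item[(a)] $N_k\le|A_k|N_{k+1}$. If $\rho_k<1$ then equality holds and $\mu(T_k)=|A_k|\mu(T_{k+1})$.
\item[(b)] If $A_i$ is $\rho_i$-dense in $[0,u_i]$ for all $i\ge k$, then $T_k=[0,R_k]$.
\item[(c)] Suppose that $T_{k+1}$ is thick and that $A_k$ is $(\rho_k/3)$-dense in $[Y,u_k-Y]$, where $Y\ge0$ and $Y+\rho_k\le u_k/3$. Then $T_k$ is thick and $N_k\le1+2(Y+\rho_k+1)N_{k+1}$.
\item[(d)] $N_k\ge\nu_k\nu_{k+1}\cdots\nu_{k'}$ whenever $1\le k\le k'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $T_k/\eps_k$ is the union of the translates $a+T'$ with $a\in A_k$, where $T'=T_{k+1}/\eps_k\subseteq[0,\rho_k]$. If $\rho_k<1$ these translates are disjoint. This gives (a).

For (b), take $x\in[0,R_k]$ and subtract the largest element of $\eps_kA_k$ not exceeding $x$. The remainder lies in $[0,R_{k+1}]$. Repeat, and use $R_i\to0$.

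For (c), let $I=[Y+\rho_k,u_k-Y]$. If $x\in I$ then $[x-2\rho_k/3,x-\rho_k/3]$ meets $A_k$, so $x\in T_k/\eps_k$. As $I$ contains the middle third of $[0,u_k+\rho_k]$, the set $T_k$ is thick. All but at most $2(Y+\rho_k+1)$ of the translates are contained in $I$, and the bound on $N_k$ follows.

For (d), let $M_k\ge1$ be the number of components of $T_k$ whose left endpoint is in $[0,\eps_{k-1})$. Take $a$ counted by $\nu_k$. The translates by smaller elements of $A_k$ end strictly before $a$, and those by larger elements begin at $a+1$ or later. So if $y<\eps_k$ is the left endpoint of a component of $T_{k+1}$, then $\eps_ka+y<\eps_{k-1}$ is the left endpoint of a component of $T_k$. Hence $M_k\ge\nu_kM_{k+1}$.
\end{proof}

Part (a) of the next lemma is Brown's criterion for complete sequences \cite{brown}.

\begin{lemma}\label{lem:glue}
\leavevmode
\begin{enumerate}
\item[(a)] Let $w_1,\dots,w_n$ be positive multiples of $w_1$ with $w_{i+1}\le w_1+\dots+w_i$ for all $i\ge1$. Then their subsums are exactly the multiples of $w_1$ in $[0,\sum w_i]$.
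\item[(b)] Consider a finite multiset of positive integers, each at most $W$, with sum $u$ and set of subsums $A$. Let $F_0,F_1$ be disjoint submultisets, and let $P,D$ be positive integers with $P\mid D$ and $D\le W$. Assume that:
\begin{itemize}
\item $F_0$ has sum $\sigma\ge3W$, and every multiple of $D$ in $[0,\sigma]$ is a subsum of $F_0$;
\item $F_1$ has sum at most $Y\le W$, and for some $x_0$ every integer $x\equiv x_0\pmod P$ is congruent modulo $D$ to a subsum of $F_1$.
\end{itemize}
Then $A$ is $P$-dense in $[Y,u-Y]$. In particular, taking $F_1=\emptyset$, the first assumption alone makes $A$ $D$-dense in $[0,u]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows by induction on $n$. In (b), every integer in $[Y,\sigma]$ congruent to $x_0$ modulo $P$ is a subsum of $F_0\cup F_1$. Let $[x,x+P]\subseteq[Y,u-Y]$. The partial sums of the remaining elements go from $0$ to at least $u-\sigma-Y$, in steps of size at most $W\le\sigma-Y-P$. So one of them, say $z$, lies in $[x+P-\sigma,x-Y]$. Then $[x-z,x+P-z]\subseteq[Y,\sigma]$ contains a subsum of $F_0\cup F_1$.
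\end{proof}

\begin{lemma}\label{lem:line}
Let $\psi\in\Q\setminus\Z$ have denominator at most $Q$, and let $t\ge1$ be an integer with $2^t\ge(t+1)Q$. Then $\|\psi\binom ta\|\ge1/(2t)$ for some $0\le a\le t$.
\end{lemma}

\begin{proof}
Otherwise $\psi\binom ta\equiv\delta_a\pmod1$ with $|\delta_a|<1/(2t)$ for all $a$. The number $(a+1)\delta_{a+1}-(t-a)\delta_a$ is an integer of absolute value less than $1$, so it vanishes. Thus $\delta_a=\binom ta\delta_0$. But $|\delta_0|\ge1/Q$ and $\max_a\binom ta\ge2^t/(t+1)\ge Q$, a contradiction.
\end{proof}

We also use Lucas' theorem. Modulo a prime $p$, a multinomial coefficient is congruent to the product of the multinomial coefficients formed by the base $p$ digits, and it is divisible by $p$ exactly when adding its lower entries produces a carry. Finally, part 3 of Theorem \ref{th:main} relies on a result of Maynard.

\begin{lemma}[{\cite[Theorem 3.2]{maynard}}]\label{lem:maynard}
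There is $\eta>0$ such that, for all sufficiently large $x$ and $y$, some interval $(x_0,x_0+y]$ with $x_0\in[x,2x]$ contains at least $\eta\log y$ primes.
\end{lemma}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Throughout this section $c$ is sufficiently small. The argument has the following steps.
\begin{itemize}
\item The graphs of size $k$ contribute a scaled copy of a set $A_k\subseteq[0,k^k]$ of integers. For $k\le\kappa-1$ these contributions do not interact, and each multiplies the number of intervals by $|A_k|$ (Section \ref{sec:reduce}).
\item Consecutive elements of $A_k$ are close, so sizes slightly above $\kappa$ create no gaps (Section \ref{sec:upper}).
\item For most $k$ they are much closer, except near the two ends of $A_k$ (Section \ref{sec:fine}). This gives the lower bound and the estimate on average (Section \ref{sec:mean}).
\item Each prime just below $k$ confines $A_k$ to few residue classes, and this produces the large values of $E(c)$ (Section \ref{sec:large}).
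\end{itemize}
The measure is computed in Section \ref{sec:measure}.

\subsection{Reduction to integer subsums}\label{sec:reduce}

The \emph{weight} of $H\in\Ucal_k$ is $w_H=k!/\aut(H)$, the number of its labelings. Let $A_k$ be the set of subsums of $(w_H)_{H\in\Ucal_k}$ and let $\eps_k=s^k/k!$. By Lemma \ref{lem:lmn} we have $\overline{L_c}=e^{-f}T_0$, so $N(c)=N_0$.

Here $u_k$ is the number of graphs on $\{1,\dots,k\}$ with all components unicyclic. We have $u_0=1$, $u_1=u_2=0$ and
\begin{equation}\label{eq:uk}
k^{k-1}/9\le u_k\le k^k\qquad(k\ge3).
\end{equation}
For the upper bound, orient each cycle and direct all other edges towards the cycles. This encodes the graph by a map from $\{1,\dots,k\}$ to itself. For the lower bound, Cayley's formula for forests gives $\binom k3\,3k^{k-4}$ connected unicyclic graphs whose cycle is a triangle.

Since $u_i/i!\le e^i$, we get $\rho_k\le2es\,e^kk!$ for all $k$. Also $\rho_k\ge su_{k+1}/(k+1)$. Hence
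\[
c\,k^{k-1}/10\le\rho_k\le15\,c\,k^{k+1/2}\qquad(k\ge2).
\]
Put $K=\lfloor\kappa\rfloor-1$. Using $c\,k^k=k^{k-\kappa}(k/\kappa)^\kappa$ and $(k/\kappa)^\kappa\le e^{k-\kappa}$ we obtain
\begin{equation}\label{eq:rho}
\rho_k<1\quad(k\le K),\qquad \rho_k\le(ek)^{k-\kappa+1}\quad(k>K),\qquad \rho_k\ge k^{k-\kappa-2}\quad(k\ge\kappa).
\end{equation}
Lemma \ref{lem:levels}(a) now gives
\begin{equation}\label{eq:product}
N(c)=N_{K+1}\prod_{k\le K}|A_k|,\qquad \mu(T_0)=\mu(T_{K+1})\prod_{k\le K}|A_k|.
\end{equation}
The main term comes from the elementary estimate
\begin{equation}\label{eq:sum}
\sum_{1\le k\le\kappa+y}k\log k=\Phi+O\big((1+|y|)\ell\big)\qquad(|y|\le\kappa/2).
\end{equation}

\subsection{The upper bound}\label{sec:upper}

As in \cite{lmn}, we work with explicit graphs whose automorphisms are easy to count. For $g\ge3$, $h\ge1$ and $a_1,\dots,a_h\ge0$, define $B(g;a_1,\dots,a_h)$ as follows. Take a $g$-cycle with two adjacent vertices $x,y$. Attach a leaf to $y$ and a path $xv_1\cdots v_{h+2}$ to $x$, and then attach $a_i$ leaves to $v_i$ for $1\le i\le h$. This graph has $g+h+3+\sum a_i$ vertices and determines its parameters. Its automorphisms only permute the $a_i$ leaves at each $v_i$, so there are $\prod a_i!$ of them.

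Fix once and for all an integer $r$ with $\sum_{i=1}^{r-2}1/i\ge100$. Given $k$, let $V$ be the least integer with $V!\ge k$, and set
\[
J=J_k=3V,\qquad D=D_k=(k)_J.
\]
Writing $\lambda(x)=\log x/\log\log x$, we have $J\sim3\lambda(k)$. We abbreviate $\lambda(\kappa)$ to $\lambda$.

\begin{lemma}\label{lem:coarse}
For large $k$ there is a family $\Fcal_0\subseteq\Ucal_k$ of graphs $B(g;a_1,\dots,a_h)$ with $h>r$, of total weight $\sigma\ge3\cdot k!$, such that every multiple of $D$ in $[0,\sigma]$ is a subsum of its weights. Consequently $A_k$ is $D$-dense in $[0,u_k]$.
\end{lemma}

\begin{proof}
Take the graphs $B(g;a,b,0,\dots,0)$ with $1\le a\le k-J$, $1\le b\le V$, $r<h\le r+V$ and $g=k-a-b-h-3$. Note that $g\ge V-r-3\ge3$. Each pair $(a,b)$ gives $V$ graphs of weight $k!/(a!\,b!)$, and all these weights are multiples of $D/V!$.

List the pairs by decreasing $a$, and for fixed $a$ by decreasing $b$. The first weight is $D/V!$. Passing from $(a,b)$ to $(a,b-1)$ multiplies the weight by $b\le V$. Passing from $(a,1)$ to $(a-1,V)$ multiplies it by $a/V!\le1$. Since each pair is used $V$ times, Lemma \ref{lem:glue}(a) applies. The pair $(1,1)$ shows that $\sigma\ge Vk!$. The last assertion is Lemma \ref{lem:glue}(b) with $W=k!$.
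\end{proof}

Let $K_1=\lceil\kappa+4\lambda\rceil$. For every $k\ge K_1$ we have $k-\kappa-2\ge J_k$, so $\rho_k\ge D_k$ by \eqref{eq:rho}. Lemma \ref{lem:levels}(b) shows that
\begin{equation}\label{eq:interval}
T_{K_1}=[0,R_{K_1}].
\end{equation}
Therefore $\log N(c)\le\sum_{k<K_1}\log(u_k+1)\le\Phi+O(\lambda\ell)$. Since $\lambda\sim\log\ell/\log\log\ell$, this is the upper bound in part 1.

\subsection{The central part of $A_k$}\label{sec:fine}

Put $j_0=r+6$. Call $n$ a \emph{near-prime} if $n=pm$ with $p$ prime and $m\le\log^2n$. If $n$ has digits $n_i$ in base $p$, write $\Pi_p(n)=\prod_i(n_i+1)$. Call $k\ge j_0$ \emph{exceptional} if $\Pi_p(k-j_0)\le k^{0.03}$ for some prime $p\le k^{0.9}$.

Both kinds of integers are rare. By Chebyshev's bound, the number of near-primes up to $x$ is at most
\begin{equation}\label{eq:near}
\sum_{m\le\log^2x}\pi(x/m)=O\big(x/\lambda(x)\big).
\end{equation}
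The number of exceptional integers up to $x$ is at most
\begin{equation}\label{eq:exc}
x^{0.06}\sum_{p\le x^{0.9}}\ \sum_{0\le n\le x}\Pi_p(n)^{-2}\le x^{0.06}\sum_{p\le x^{0.9}}\zeta(2)^{1+\log x/\log p}=O(x^{0.96}).
\end{equation}
In the last step the terms with $p\le x^{0.1}$ are $O(x^{0.72})$, because $\log_2\zeta(2)<0.72$, and the other terms are bounded.

For large $k$ we define a divisor $P_k$ of $D_k$. If $k$ is exceptional let $P_k=D_k$. Otherwise let
\[
P_k=(k)_{j_0}\prod_{\substack{j_0\le j<J\\ k-j\text{ near-prime}}}(k-j).
\]

\begin{lemma}\label{lem:fine}
For large $k$, the set $A_k$ is $P_k$-dense in $[Y_k,u_k-Y_k]$, where $Y_k=(2r)^k$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:coarse} we may assume that $k$ is not exceptional. Write $P=P_k$. Let $\Fcal_1$ consist of all graphs $B(j-r-3;a_1,\dots,a_r)$ with $j_0\le j<J$ and $\sum a_i=k-j$. This family is disjoint from $\Fcal_0$. Its weights are the numbers
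\[
(k)_j\binom{k-j}{a_1,\dots,a_r},
\]
and they add up to at most $k^Jr^k\le Y_k$. We verify the second assumption of Lemma \ref{lem:glue}(b) by the Fourier method for subset sums, which goes back to Erd\H os and Heilbronn \cite{eh}. The key claim is that
\begin{equation}\label{eq:claim}
\sum_{H\in\Fcal_1}\|\theta w_H\|^2\ge\log^3k\qquad\text{whenever }\theta D\in\Z\text{ and }\theta P\notin\Z.
\end{equation}

Assume the claim, and let $S$ be the weight of a uniformly random subfamily of $\Fcal_1$. For $\theta$ as in \eqref{eq:claim},
\[
|\ex\, e^{2\pi i\theta S}|=\prod_{H\in\Fcal_1}|\cos(\pi\theta w_H)|\le e^{-\log^3k}<1/D.
\]
Choose $x_0$ with $\pr(S\equiv x_0\bmod P)\ge1/P$. For every $x\equiv x_0\pmod P$, Fourier inversion modulo $D$ gives
\[
D\,\pr(S\equiv x\bmod D)\ge P\,\pr(S\equiv x\bmod P)-De^{-\log^3k}>0.
\]
So Lemma \ref{lem:glue}(b) applies with $W=k!$. It remains to prove \eqref{eq:claim}. Let $q$ be the denominator of $\theta(k)_{j_0}$. It divides $\prod_{j_0\le j<J}(k-j)$.

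\medskip\noindent
\emph{Case 1: $q$ has a prime factor $p\le k^{0.9}$.}
Let $n=k-j_0$, with digits $n_i$ in base $p$. Consider the tuples $(t,a_3,\dots,a_r)$ with sum $n$ for which $p\nmid\binom{n}{t,a_3,\dots,a_r}$. By Lucas' theorem and Bernoulli's inequality, their number is
\[
\prod_i\binom{n_i+r-2}{r-2}=\prod_i\prod_{b=1}^{r-2}\Big(1+\frac{n_i}{b}\Big)\ge\Pi_p(n)^{100}>k^3.
\]
By symmetry, $t$ is a largest entry in at least $k^3/r$ of them, and then $t\ge n/r$. For each of these tuples, $\psi=\theta(k)_{j_0}\binom{n}{t,a_3,\dots,a_r}$ is not an integer and has denominator at most $D\le 2^t/(t+1)$. The graph $H=B(3;a,t-a,a_3,\dots,a_r)$ has $\theta w_H=\psi\binom ta$. By Lemma \ref{lem:line}, some $a$ gives $\|\theta w_H\|\ge1/(2k)$. Different tuples give different graphs, so the sum in \eqref{eq:claim} is at least $k/(4r)$.

\medskip\noindent
\emph{Case 2: $q$ has no prime factor $p\le k^{0.9}$.}
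Each prime factor of $q$ divides exactly one of the numbers $k-j$ with $j_0\le j<J$, and it does so exactly once. Hence $q$ is squarefree. As $\theta P\notin\Z$, some prime $p\mid q$ divides such a number $n=k-j$ that is not a near-prime. Thus $n=pm$ with $\log^2n<m<k^{0.1}$.

We show that $\psi=\theta(k)_j\binom np$ has denominator exactly $p$. The prime $p$ divides neither $(k)_j/(k)_{j_0}$ nor $\binom np$, since $\binom np\equiv m\pmod p$. Let $p'\ne p$ be another prime factor of $q$, say $p'\mid k-j'$. Then $j'\neq j$, because $pp'>k$. If $j'<j$ then $p'$ divides $(k)_j/(k)_{j_0}$. If $j'>j$ then $n\equiv j'-j\pmod{p'}$, and we claim that $p'\mid\binom np$. Otherwise Lucas' theorem shows that the residue $p_0$ of $p$ modulo $p'$ satisfies $1\le p_0\le j'-j<J$. Now $p_0m\equiv j'-j\pmod{p'}$ and $p_0m<Jk^{0.1}<p'$. So $p_0m=j'-j<J$, which contradicts $m>\log^2n$.

Next take $H=B(j-r-3;pb_1,\dots,pb_{r-1},p)$ with $\sum b_i=m-1$. By Lucas' theorem,
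\[
\theta w_H=\psi\binom{n-p}{pb_1,\dots,pb_{r-1}}\equiv\psi\binom{m-1}{b_1,\dots,b_{r-1}}\pmod1.
\]
Fix $b_3,\dots,b_{r-1}\le m/(4r)$, so that $t=b_1+b_2\ge m/2$ is also fixed. The number $\psi\binom{m-1}{t,b_3,\dots,b_{r-1}}$ has denominator $p$, because $m<p$. Moreover $2^t\ge(t+1)p$, because $m>\log^2n$. By Lemma \ref{lem:line}, some choice of $b_1$ gives $\|\theta w_H\|\ge1/(2m)$. Hence the sum in \eqref{eq:claim} is at least $(m/4r)^{r-3}/(4m^2)\ge\log^3k$.
\end{proof}

\subsection{The lower bound and the error on average}\label{sec:mean}

For large real $x$ let
\[
\beta(x)=\max\{\log P_k/\log k:\ |k-x|\le5\lambda(x)\}.
\]
Let $b(x)$ and $b'(x)$ be the numbers of near-primes and of exceptional integers within distance $9\lambda(x)$ of $x$. Then $\beta(x)\le j_0+b(x)+4\lambda(x)b'(x)$. By \eqref{eq:near} and \eqref{eq:exc}, for a large constant $x_1$,
\begin{equation}\label{eq:beta}
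\int_{x_1}^x\beta(y)\,dy=O\big(x+\lambda(x)\cdot x/\lambda(x)+\lambda(x)^2x^{0.96}\big)=O(x).
\end{equation}
In particular, the sum of $\log P_k$ over large $k\le K$ is $O(K\log K)=O(\ell)$. Lemma \ref{lem:fine} gives $u_k/(4P_k)\le|A_k|\le u_k+1$ for large $k$. Together with \eqref{eq:uk} and \eqref{eq:sum}, this yields
\begin{equation}\label{eq:mainterm}
\sum_{k\le K}\log|A_k|=\Phi+O(\ell).
\end{equation}
The lower bound in part 1 now follows from \eqref{eq:product}.

For part 2, put $K_2=\min(K_1,\lceil\kappa+\beta(\kappa)+3\rceil)$. If $K_2\le k<K_1$ then \eqref{eq:rho} gives $\rho_k\ge3P_k$, and also $Y_k+\rho_k=e^{O(\kappa)}\le u_k/3$. Starting from \eqref{eq:interval}, we apply Lemma \ref{lem:levels}(c) for $k=K_1-1,\dots,K_2$. This gives $\log N_{K_2}=O(\lambda\kappa)=O(\ell)$. Hence
\[
\log N(c)\le\sum_{k<K_2}\log(u_k+1)+O(\ell)\le\Phi+O\big((1+\beta(\kappa))\ell\big).
\]
With the lower bound, we get $|E(c)|=O((1+\beta(\kappa))\ell)$. Let $x\log x=X$. As $\ell$ runs through $[X,2X]$, the parameter $\kappa$ stays in $[x,2x]$, and $d\ell=(1+\log\kappa)\,d\kappa$. By \eqref{eq:beta}, the integral in part 2 is $O(X\cdot x\log x)=O(X^2)$, as required.

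\subsection{Extra gaps near clusters of primes}\label{sec:large}

\begin{lemma}\label{lem:classes}
Let $k=pm+j$, where $p$ is an odd prime, $m\ge1$ and $j\ge0$. Then $A_k$ meets at most $2^{m+1}(j+1)^mu_j+1$ residue classes modulo $p$.
\end{lemma}

\begin{proof}
Split $\{1,\dots,k\}$ into $m$ blocks of size $p$ and $j$ further vertices. Let $\Gamma\cong(\Z/p\Z)^m$ act by rotating the blocks independently. An element $x\in A_k$ counts the labeled graphs whose isomorphism type lies in some $\Tcal\subseteq\Ucal_k$. As $\Gamma$ is a $p$-group, $x$ is congruent modulo $p$ to the number of these graphs that are $\Gamma$-invariant.

In such a graph no vertex is isolated, and no subgraph has more edges than vertices. By invariance, a vertex outside a block is joined to all of the block or to none of it. So each block is either a component forming one of the $(p-1)/2$ rotation-invariant $p$-cycles, or a set of $p$ leaves attached to one of the $j$ further vertices. The graph induced on these $j$ vertices has all components unicyclic.

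The \emph{pattern} of an invariant graph records this induced graph and, for each block, whether it is a cycle and otherwise where it is attached. There are at most $(j+1)^mu_j$ patterns. A pattern with $i$ cyclic blocks is shared by exactly $((p-1)/2)^i$ graphs, all isomorphic. Since $2^m((p-1)/2)^i\equiv(-1)^i2^{m-i}\pmod p$, the number $2^mx$ is congruent to an integer of absolute value at most $2^m(j+1)^mu_j$.
\end{proof}

\begin{lemma}\label{lem:cluster}
Let $\omega=\lfloor\lambda/20\rfloor$, and let $t$ be the number of integers in $(\kappa-\omega,\kappa]$ of the form $pm$ with $p$ prime and $m\le\omega$. Then $E(c)\ge t\ell/2-O(\ell)$.
\end{lemma}

\begin{proof}
By part 1 we may assume $t\ge10$. The $t$ primes involved exceed $\kappa^{0.9}$ and are distinct. Let $q\ge\kappa^{0.9t}$ be their product, and fix an integer $k\in(\kappa,\kappa+t/2]$. For each of these primes $p$ we can write $k=pm+j$ with $m\le\omega$ and $0\le j\le2\omega$. By Lemma \ref{lem:classes}, the number of classes modulo $p$ met by $A_k$ is at most
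\[
2^{\omega+1}(2\omega+1)^\omega(2\omega)^{2\omega}+1\le\kappa^{0.15+o(1)}\le\kappa^{0.2}.
\]
So $A_k$ meets $M\le\kappa^{0.2t}$ classes modulo $q$.

List $A_k$ as $0=x_0<x_1<\cdots$. Then $x_{i+M}\ge x_i+q$. Hence among any $M$ consecutive differences there is one of size at least $q/M\ge\kappa^{0.7t}$. This exceeds $\rho_k$, because $\rho_k\le(ek)^{0.6t}$ by \eqref{eq:rho}.

Put $Z=\kappa^{\kappa-2}$. Then $Z\le u_k$ and $Z+1\le k/s=\eps_{k-1}/\eps_k$. Also $x_i\le iD_k$ by Lemma \ref{lem:coarse}. It follows that
\[
\nu_k\ge\lfloor Z/(MD_k)\rfloor\ge\exp\big(\ell-O(\log^2\kappa)\big).
\]
There are at least $t/2-1$ such values of $k$, and $t\log^2\kappa=O(\ell)$. Lemma \ref{lem:levels}(d) gives $\log N_{K+1}\ge t\ell/2-O(\ell)$. We conclude by \eqref{eq:product} and \eqref{eq:mainterm}.
\end{proof}

To prove part 3, apply Lemma \ref{lem:maynard} with $x$ large and $y=\lfloor\lambda(x)/40\rfloor$. Choose $c$ so that $\kappa=x_0+y$. Then $\omega\ge y$, so in Lemma \ref{lem:cluster} we have $t\ge\eta\log y\sim\eta\log\log\ell$. Letting $x\to\infty$ gives the result.

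\subsection{The measure of $\overline{L_c}$}\label{sec:measure}

We have $e^{-f}\to1$ as $c\to0$. By \eqref{eq:product} and \eqref{eq:mainterm}, part 4 therefore reduces to
\[
\log\mu(T_{K+1})=-\kappa\ell+O(\ell).
\]
The upper bound follows from $\mu(T_{K+1})\le\eps_K\rho_K\le c^K$.

For the lower bound, let $K<k<K_1$. By Lemma \ref{lem:coarse} we can greedily select at least $u_k/(\rho_k+D_k)$ elements of $A_k$ with mutual distances greater than $\rho_k$. The corresponding translates of $T_{k+1}$ are disjoint. By \eqref{eq:uk} and \eqref{eq:rho},
\[
\log\mu(T_k)\ge\log\mu(T_{k+1})+\ell-O(\log^2\kappa).
\]
Also $\mu(T_{K_1})\ge\eps_{K_1}u_{K_1}\ge s^{K_1}/9$ by \eqref{eq:interval}. Summing over $k$ gives
\[
\log\mu(T_{K+1})\ge-(K+1)\ell-O(\lambda\log^2\kappa).
\]
This completes the proof of Theorem \ref{th:main}.

\section{Proof of Theorem \ref{th:hyper}}\label{sec:hyper}

In this section $d\ge3$ is fixed, constants may depend on $d$, and $c$ is sufficiently small.

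\subsection{Hypergraph preliminaries}

A connected hypergraph is unicyclic if its vertex--edge incidence graph has exactly one cycle. Now $\Ucal_k$ denotes the family of unlabeled $d$-uniform hypergraphs with $k$ edges and all components unicyclic. Each of them has $(d-1)k$ vertices. Put
\[
z=\frac{c}{(d-2)!},\qquad s=ze^{-z},\qquad f=\sum_{i\ge2}\frac{z^i}{2i}.
\]
By \cite[Section 4.4]{lmn}, for $z<1$ the conclusion of Lemma \ref{lem:lmn} holds for $G^d(n,c/n^{d-1})$, with $p_H=e^{-f}s^k(d-2)!^k/\aut(H)$ for $H\in\Ucal_k$.

Let $\delta=0$ if $d$ is odd and $\delta=1/2$ if $d$ is even. Set $\alpha=2^\delta(d-1)$. For each $k$ and $H\in\Ucal_k$ define
\[
m=\lfloor\delta k\rfloor,\qquad W=2^mk!\,(d-1)^k,\qquad w_H=W\,\frac{(d-2)!^k}{\aut(H)},\qquad \eps_k=\frac{s^k}{W}.
\]

\begin{lemma}\label{lem:hypweights}
Let $H\in\Ucal_k$ have $t$ cycles of length two. Then $w_H$ is an integer and $k^te^{-2k}\le w_H\le W$. If $d$ is even then $2^{m-t}$ divides $w_H$.
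\end{lemma}

\begin{proof}
Let the automorphism group act on the edges. The order of the image divides $k!$ and is at most $2^tt!\,(k-2t)!$. The kernel permutes freely each class of vertices that lie in exactly the same edges. Following \cite{lmn}, call a vertex free if it lies in only one edge. A class with more than one element is either the set of free vertices of an edge, or the pair shared by the edges of a $2$-cycle.

An edge has at most $d-1$ free vertices, and at most $d-2$ if it is in a $2$-cycle. So the order of the kernel divides $2^t(d-2)!^{2t}(d-1)!^{k-2t}$. Hence $w_H$ is an integer multiple of $2^{m-t}(d-1)^{2t}$. Since $t\le k/2$, this proves the two arithmetic assertions. Moreover,
\[
w_H\ge\frac{k!}{4^tt!\,(k-2t)!}\ge\frac{(k/e)^{2t}}{(4k)^t}\ge k^te^{-2k}.
\]
Finally, counting degrees shows that $H$ has at least $(d-2)k$ free vertices. As the factorial is log-convex, the kernel has order at least $(d-2)!^k$. Thus $w_H\le W$.
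\end{proof}

Let $A_k$ be the set of subsums of $(w_H)_{H\in\Ucal_k}$. Then $N^{(d)}(c)=N_0$. The identity $\sum p_H=1$ shows that $u_k/W$ is the coefficient of $s^k$ in $e^f$. Here $z$ is viewed as the tree function $z(s)=\sum_{k\ge1} k^{k-1}s^k/k!$. Coefficientwise, $e^f$ lies between $z^2/4$ and $1/(1-z)$. By Lagrange inversion, for $k\ge2$ the coefficients of these two series are $(k-1)k^{k-2}/(2\cdot k!)$ and $k^k/k!$. Therefore
\begin{equation}\label{eq:hyprho}
\log u_k=k\log(\alpha k)+O(\log k),\qquad \log\rho_k=k\log(\alpha k)-\ell+O(\log k)\qquad(k\ge2),
\end{equation}
uniformly in $c$. Also $\rho_0,\rho_1<1$.

\subsection{The density of $A_k$}

We now let $J=\lceil k^{2/3}\rceil$ and $D=(k)_J(d-1)^{J-1}$, so that $\log D=O(k^{2/3}\log k)$.

\begin{lemma}\label{lem:hypdense}
There is a constant $C$ such that the following holds for large $k$.
\begin{enumerate}
\item[(a)] $A_k$ is $2^mD$-dense in $[0,u_k]$.
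\item[(b)] If $d$ is even and $0\le i\le m-J$, then $A_k$ is $2^{m-i}D$-dense in $[Y,u_k-Y]$, where $Y=k^ie^{Ck}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t\ge0$ and $1\le v\le k-J-2t$. Take a cycle with $g$ edges, $3\le g\le J-2$, and let $x_0,\dots,x_{g-1}$ be its vertices of degree two in cyclic order. Attach a loose path with $k-2t-v-g\ge2$ edges at $x_0$. Attach $v$ pendant edges at one vertex $x_a$ with $1\le a<g/2$. Finally, add $t$ components that are $2$-cycles.

The roughly $J^2/4$ choices of $(g,a)$ give non-isomorphic members of $\Ucal_k$. Let $\Bcal(t,v)$ be a set of $dk$ of them. Each has $4^tt!\,v!\,(d-2)!^k(d-1)^{v+1}$ automorphisms, and hence weight
\[
w(t,v)=2^m\,\frac{k!\,(d-1)^{k-v-1}}{4^t\,t!\,v!}.
\]
We have $w(0,k-J)=2^mD$ and $w(0,v-1)=v(d-1)\,w(0,v)$. So Lemma \ref{lem:glue}(a) applies to the weights of $\Fcal_0=\bigcup_v\Bcal(0,v)$. Their sum is at least $dk\,w(0,1)\ge3W$. Part (a) follows from Lemma \ref{lem:glue}(b).

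For (b), let $t_1=i+\lceil\log_2k\rceil$, which satisfies $2t_1<k-J$. Let $\Fcal_1=\bigcup_{1\le t\le t_1}\Bcal(t,k-J-2t)$. The normalized weights are
\[
\xi_t=\frac{w(t,k-J-2t)}{2^mD}=(d-1)^{2t}\binom{k-J}{2t}\frac{1\cdot3\cdots(2t-1)}{2^t}.
\]
Here $d-1$ is odd, and the largest power of $2$ dividing the binomial coefficient is at most $k$. So $\xi_1,\dots,\xi_t$ generate a cyclic $2$-group $G_t\subseteq\Q/\Z$ of order between $2^t/k$ and $2^t$. In particular $[G_t:G_{t-1}]\le2k$, where $G_0$ is trivial.

Each $\xi_t$ is available $dk$ times, so by induction the subsums cover $G_{t_1}$, which contains $2^{-i}$. Thus every multiple of $2^{m-i}D$ is congruent modulo $2^mD$ to a subsum of the weights of $\Fcal_1$. The total weight of $\Fcal_1$ is at most $t_1^{t_1}e^{O(k)}\le k^ie^{Ck}\le W$. Lemma \ref{lem:glue}(b) completes the proof.
\end{proof}

Using (a) for odd $d$, and (b) with $i=m-J$ for even $d$, we obtain
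\begin{equation}\label{eq:hypsize}
\log|A_k|=k\log(\alpha k)+O(k^{2/3}\log k).
\end{equation}

\subsection{Counting the intervals}

Define $\kappa_0\le\kappa_1$ by $\kappa_0\log(\alpha\kappa_0)=\kappa_1\log((d-1)\kappa_1)=\ell$. Then
\begin{equation}\label{eq:kappas}
\kappa_0=\kappa-\frac{\kappa\log\alpha}{\log\kappa}+O\Big(\frac{\kappa}{\log^2\kappa}\Big),\qquad
\kappa_1-\kappa_0=\frac{\delta\kappa\log2}{\log\kappa}+O\Big(\frac{\kappa}{\log^2\kappa}\Big).
\end{equation}
Put $\tau=\kappa^{3/4}$, $K=\lfloor\kappa_0-\tau\rfloor$, $K_2=\lceil\kappa_0+\tau\rceil$ and $K_1=\lceil\kappa_1+\tau\rceil$.

By \eqref{eq:hyprho}, we have $\rho_k<1$ for $k\le K$. So \eqref{eq:product} holds again, and \eqref{eq:hypsize} and \eqref{eq:kappas} give
\begin{equation}\label{eq:hypmain}
\sum_{k\le K}\log|A_k|=\frac{\kappa_0\ell}{2}-\frac{\kappa_0^2}{4}+O(\tau\ell)=\frac{\kappa\ell}{2}-\Big(\frac14+\frac{\log\alpha}{2}\Big)\kappa^2+O\Big(\frac{\kappa^2}{\log\kappa}\Big).
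\end{equation}
For $k\ge K_1$ we have $k-\kappa_1\ge k^{3/4}/2$, so \eqref{eq:hyprho} gives $\rho_k\ge2^mD$. Hence $T_{K_1}$ is an interval, by Lemmas \ref{lem:hypdense}(a) and \ref{lem:levels}(b). Moreover, Lemma \ref{lem:levels}(a) gives
\begin{equation}\label{eq:hypskip}
\log N_{K+1}\le\log N_{K_2}+O(\tau\ell).
\end{equation}
If $d$ is odd then $K_2=K_1$, and Theorem \ref{th:hyper} follows.

Suppose now that $d$ is even. For $K_2\le k<K_1$ let $y_k=\log_2(2^m/\rho_k)$ and $y_k^+=\max(y_k,0)$. By \eqref{eq:hyprho},
\[
y_k=\frac{(\kappa_1-k)\log\kappa}{\log2}+O\Big(\frac{\kappa}{\log\kappa}\Big).
\]
There are $O(\kappa/\log\kappa)$ such values of $k$. By \eqref{eq:kappas},
\begin{equation}\label{eq:window}
\sum_{K_2\le k<K_1}y_k^+\log k=\frac{(\kappa_1-\kappa_0)^2\log^2\kappa}{2\log2}+O\Big(\frac{\kappa^2}{\log\kappa}\Big)=\frac{\log2}{8}\,\kappa^2+O\Big(\frac{\kappa^2}{\log\kappa}\Big).
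\end{equation}
We show that $\log N_{K+1}$ equals this sum up to $O(\kappa^2/\log\kappa)$.

For the upper bound, take $i=\max(0,\lceil y_k+\log_2(3D)\rceil)$. Then $2^{m-i}D\le\rho_k/3$. Also $i\le m-J$, because $\log\rho_k\ge\tau$. Since $\rho_k=e^{O(k)}$ and $i\le k/2$, the number $Y$ of Lemma \ref{lem:hypdense}(b) satisfies $Y+\rho_k\le u_k/3$. Applying Lemma \ref{lem:levels}(c) for $k=K_1-1,\dots,K_2$ gives
\[
\log N_k\le\log N_{k+1}+y_k^+\log k+O(k).
\]
Now sum over $k$ and use \eqref{eq:hypskip}.

For the lower bound, suppose $y_k>0$. Take $i=\lceil y_k\rceil-1$ and $Z=k^ie^{-2k}$. By Lemma \ref{lem:hypweights}, every $H$ with $w_H<Z$ has fewer than $i$ cycles of length two. So all elements of $A_k$ below $Z$ are multiples of $2^{m-i}$, which exceeds $\rho_k$. Since $Z+1\le1/c\le\eps_{k-1}/\eps_k$, all of them are counted by $\nu_k$. By Lemma \ref{lem:hypdense}(a) there are at least $Z/(2^mD)$ of them. Hence
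\[
\log\nu_k\ge y_k^+\log k-O(k),
\]
and this is trivially true when $y_k\le0$. Lemma \ref{lem:levels}(d) gives the matching lower bound on $\log N_{K+1}$.

Finally, add \eqref{eq:hypmain} and \eqref{eq:window}, and use $\log\alpha=\log(d-1)+\frac12\log2$. This proves Theorem \ref{th:hyper} for even $d$.

\section{Concluding remarks}

We have not determined the maximal order of $E(c)/\ell$. By Theorem \ref{th:main} it lies between $\log\log\ell$ and $\log\ell/\log\log\ell$, up to constant factors. Lemma \ref{lem:cluster} ties this question to the distribution of primes. Replacing the upper bound in part 1 by $o(\ell\log\ell/\log\log\ell)$ would prove that every interval $(x-\omega,x]$, with $\omega=\lfloor\lambda(x)/20\rfloor$, contains only $o(\omega)$ integers of the form $pm$ with $p$ prime and $m\le\omega$.

The Hardy--Littlewood heuristic, applied to the linear forms $(\omega!^2/i)\,n-1$ for $1\le i<\omega$, suggests that this last statement is false. We therefore expect the upper bound in part 1 to be sharp, but we have no proof.

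\end{document}
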